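# Duality and kernels for microsheaves with arbitrary supports

Claude

*Autonomous unpublished manuscript*

### An approach by Reeb displacement

**Abstract.** We prove a Künneth formula, a duality theorem and a classification of colimit-preserving functors by kernels for the category $\mu sh_X(W)$ of microsheaves on a stably polarized Liouville manifold $W$ with support in a closed conic subset $X$. The manifold need not be Weinstein, and the support need not be isotropic, stratified or compact. The main step shows that microsheaves require no sheafification along a compact set that is displaced by a short Reeb flow.

## 1. Introduction

### 1.1. Context and background

In derived algebraic geometry, a Künneth formula and a self-duality together imply that colimit-preserving functors between categories of quasi-coherent sheaves are integral transforms [To, BFN]. Kuo and Li [KL] established the microlocal counterpart. For closed conic subanalytic isotropic subsets $X_i\subseteq T^*M_i$, their main theorem is the equivalence
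$$\mathrm{Sh}_{-X_1\times X_2}(M_1\times M_2)\simeq \mathrm{Fun}^L(\mathrm{Sh}_{X_1}(M_1),\mathrm{Sh}_{X_2}(M_2)).\tag{1.1}$$
They also proved a version for microsheaves on compact subanalytic isotropics in cosphere bundles.

This theorem has since been extended in two directions. Zhang [Zh] proved (1.1) for all closed conic subsets of cotangent bundles. Li, Nadler and Shende [LNS] passed to Weinstein manifolds, using the microsheaves of [She, NS], under the assumption that the supports are sufficiently Lagrangian. The recent study of Lagrangian correspondences in [GKLW] also works with Lagrangian supports.

The two methods do not combine directly. Zhang works with Verdier quotients of sheaf categories. Microsheaves are obtained from these quotients by sheafification, which does not respect colimits. For example, on $\mathbb R$ we have $1_{[0,\infty)}=\operatorname{colim}_n1_{[-1/n,\infty)}$. This fails for the associated microsheaves on $S^*\mathbb R$, because their supports are pairwise disjoint.

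For suitably isotropic supports, the doubling construction [Gui, NS, KL2] turns microsheaves back into sheaves. For general supports, to our knowledge, it was not even known that $\mu sh_X(W)$ is presentable. This left out the category of all conic microsheaves on a general Weinstein manifold. It also left out the cores of the Liouville four-manifolds of [McD, Mit], which have the cohomology of a closed three-manifold and so cannot be made isotropic.

### 1.2. Results and corollaries

A category means an $\infty$-category. Coefficients lie in a compactly generated rigid symmetric monoidal stable category $\mathcal V$. Tensor products, duals and $\mathrm{Fun}^L$ are taken in presentable $\mathcal V$-linear categories.

By a *Liouville manifold* we mean a product $(W,\lambda)=W'\times T^*M$, where $W'$ is the completion of a Liouville domain and $M$ is a smooth manifold. Either factor may be a point, and the second is present only to allow noncompact $M$. We call $W$ *polarized* if $W'$ is given a stable polarization. The factor $T^*M$ always carries the fibre polarization.

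We write $Z$ for the Liouville field, $\mathfrak c=\mathfrak c_{W'}\times M$ for the core, and $W^-=(W,-\lambda)$. A subset is *conic* if it is invariant under the flow of $Z$. Products and opposites carry the induced polarizations.

Our main result removes all hypotheses on the supports.

**Theorem 1.1.** *Let $W_1,W_2$ be polarized Liouville manifolds and let $X_i\subseteq W_i$ be arbitrary closed conic subsets. There is an equivalence*
$$\mu sh_{X_1\times X_2}(W_1^-\times W_2)\simeq \mathrm{Fun}^L\big(\mu sh_{X_1}(W_1),\mu sh_{X_2}(W_2)\big).$$
*In the charts of Section 3.4, it is given by convolution of sheaves.*

Since $\mu sh_X(T^*M)=\mathrm{Sh}_X(M)$, this contains (1.1) and Zhang's extension of it. It also contains the Weinstein case for stable polarizations. As in [KL], we deduce it from a Künneth formula and a duality.

**Theorem 1.2 (The Künneth formula).** *Under the same hypotheses,*
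$$\mu sh_{X_1}(W_1)\otimes\mu sh_{X_2}(W_2)\simeq\mu sh_{X_1\times X_2}(W_1\times W_2).$$

**Theorem 1.3 (Duality).** *Let $X$ be a closed conic subset of a polarized Liouville manifold $W$. Then $\mu sh_X(W)$ is presentable and dualizable, with dual $\mu sh_X(W^-)$. For closed conic $X\subseteq X'$, the inclusion $\mu sh_X(W)\subseteq\mu sh_{X'}(W)$ has both adjoints.*

The new ingredient is a descent theorem, which takes the place of doubling. Call a compact set $K\subseteq S^*P$ *displaceable* if the Reeb flow $\rho_s$ of some contact form satisfies $\rho_s(K)\cap K=\varnothing$ for arbitrarily small $s>0$. Every compact subset of a hypersurface transverse to a Reeb field is displaceable.

**Theorem 1.4.** *Let $P$ be a manifold and let $K\subseteq S^*P$ be compact and displaceable. Then microlocalization is an equivalence*
$$\mathrm{Sh}(P)/\{F\mid SS^\infty(F)\cap K=\varnothing\}\xrightarrow{\ \sim\ }\Gamma(K,\mu sh|_K).$$

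No support condition is imposed on the microsheaves here. We then use the Liouville flow to pass from germs along $K$ to one fixed open set, where Zhang's results apply.

The argument also gives a non-isotropic version of the theorem of Kuo and Li on microsheaves in cosphere bundles. Recall that a *Liouville hypersurface* is a compact hypersurface with boundary which becomes a Liouville domain under the restriction of a contact form. For $A_i\subseteq S^*P_i$, let
$$A_1*A_2\cong A_1\times A_2\times(0,1)$$
be the subset of $S^*(P_1\times P_2)$ defined by the product of the cones of nonzero covectors over $A_1$ and $A_2$. We regard $A_1\times A_2$ as its middle slice.

**Corollary 1.5.** *Let $\Lambda_i\subseteq S^*P_i$ be any compact Liouville-invariant subset of the core of a Liouville hypersurface. Then*
$$\mu sh_{\Lambda_1}(\Lambda_1)\otimes\mu sh_{\Lambda_2}(\Lambda_2)\simeq\mu sh_{\Lambda_1*\Lambda_2}(\Lambda_1\times\Lambda_2),$$
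$$\mathrm{Fun}^L\big(\mu sh_{\Lambda_1}(\Lambda_1),\mu sh_{\Lambda_2}(\Lambda_2)\big)\simeq\mu sh_{(-\Lambda_1)*\Lambda_2}(-\Lambda_1\times\Lambda_2).$$

**Remark 1.6.** The results of [LNS] allow general Maslov data, whereas we treat only the data coming from stable polarizations. We make no claim about compact generation, Verdier duality, or invariance under deformation of $\lambda$.

## 2. Microlocal sheaf theory

We collect the results from the literature that will be used. The theory of [KS] applies to our coefficients by [RS].

### 2.1. Microsupport and cut-off functors

For $A\subseteq S^*P$ open or compact, put
$$N_A=\{F\in \mathrm{Sh}(P)\mid SS^\infty(F)\cap A=\varnothing\},\qquad \mathrm{Sh}(P;A)=\mathrm{Sh}(P)/N_A.$$
For compact $K$, the category $\mathrm{Sh}(P;K)$ is the filtered colimit of the $\mathrm{Sh}(P;\Omega)$ over open $\Omega\supseteq K$. Such colimits, and all sheafifications, are formed among stable categories and exact functors, in a larger universe.

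Let $X$ be closed in an open set containing $\Omega$. We write $\mathrm{Sh}_X(P;\Omega)$ for the full subcategory of objects with $SS^\infty(F)\cap\Omega\subseteq X$. It is the quotient by $N_\Omega$ of the category of sheaves satisfying this condition. We put $\mathrm{Sh}_X(P;K)=\operatorname{colim}_{\Omega\supseteq K}\mathrm{Sh}_X(P;\Omega)$.

For $\Omega$ open, $N_\Omega$ is closed under limits and colimits, so the quotient functor has both adjoints. The left adjoint identifies $\mathrm{Sh}(P;\Omega)$ with the left orthogonal $\mathcal T(\Omega)={}^\perp N_\Omega$. Let $L_\Omega\to\mathrm{id}$ be the resulting colimit-preserving projector. The cone of $L_\Omega F\to F$ lies in $N_\Omega$, and
$$\mathrm{Hom}(L_\Omega F,G)=\mathrm{Hom}_{\mathrm{Sh}(P;\Omega)}(F,G).$$

**Theorem 2.1** ([Zh]; for (3) see also [KSZ]). *Let $\Omega\subseteq S^*P$ and $\Omega_i\subseteq S^*P_i$ be open.*

1. *$SS^\infty(L_\Omega F)\subseteq\overline\Omega$ for every $F$.*
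2. *Under $\mathrm{Sh}(P_1)\otimes \mathrm{Sh}(P_2)=\mathrm{Sh}(P_1\times P_2)$, we have $L_{\Omega_1}\otimes L_{\Omega_2}=L_{\Omega_1*\Omega_2}$. Thus $\boxtimes$ identifies $\mathcal T(\Omega_1)\otimes\mathcal T(\Omega_2)$ with $\mathcal T(\Omega_1*\Omega_2)$.*
3. *The assignment $G\mapsto\Gamma_c(P;G\otimes-)$ induces an equivalence $\mathrm{Sh}(P;-\Omega)\simeq\mathrm{Fun}^L(\mathcal T(\Omega),\mathcal V)$.*

### 2.2. Contact isotopies

Contact forms on $S^*P$ are positively co-oriented. We identify contact Hamiltonians with functions on $T^*P\setminus 0_P$ that are homogeneous of degree one. An *isotopy* is a compactly supported contact isotopy $\varphi_s$, $0\le s\le1$, starting at the identity. After reparametrizing time, we extend it to be stationary outside $(0,1)$.

**Theorem 2.2** ([GKS, Sections 3 and 4]). *An isotopy with Hamiltonian $H_s$ determines a functor $\mathrm{Sh}(P)\to\mathrm{Sh}(P\times\mathbb R)$, $F\mapsto\mathbf F$. Writing $\mathbf F_s$ for the slices, we have:*

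1. *$\mathbf F_0=F$. The functor $\Phi(F)=\mathbf F_1$ is an equivalence, and $SS^\infty(\Phi F)=\varphi_1(SS^\infty F)$.*
2. *Every nonzero covector in $SS(\mathbf F)$ has the form $(\varphi_s z;\,s,-H_s(\varphi_sz))$ with $z\in SS(F)$ nonzero.*
3. *If $H_s\ge0$, there is a natural continuation map $c:\mathrm{id}\to\Phi$, given by $\mathbf F_0\xleftarrow{\sim}\mathrm{pr}_*(\mathbf F_{P\times[0,1]})\to\mathbf F_1$.*

We call $\Phi$ the quantization of the isotopy. If all $H_s$ vanish near $SS^\infty(F)$, then $\mathbf F$ is pulled back from $P$, by (2) and [KS, Proposition 5.4.5]. Hence
$$H_s\ge0\ \text{ and }\ H_s=0\text{ near }SS^\infty(F)\text{ for all }s\quad\Longrightarrow\quad c_F\text{ is invertible.}\tag{2.1}$$

### 2.3. Microsheaves

The sheaf $\mu sh$ on $S^*P$ is the sheafification of $\Omega\mapsto\mathrm{Sh}(P;\Omega)$. Its subsheaf of objects supported in $X$ is $\mu sh_X$. For a locally closed set $S$, we write $\mu sh_X(S)=\Gamma(S,\mu sh_X|_S)$. If $S$ is compact, this is the colimit of the sections over open neighborhoods of $S$. In general, it is the limit of the sections over compact subsets of $S$.

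We need three general facts. They are stated in the references for sheaves of spaces, and they apply to sheaves of categories because $\mathrm{Cat}_\infty$ is compactly generated.

- **(S1)** On a locally compact Hausdorff space, sheaves are equivalent to $\mathcal K$-sheaves [HTT, Theorem 7.3.4.9]. These are contravariant functors $\mathcal S$ on compact subsets such that $\mathcal S(\varnothing)$ is final, $\mathcal S(K_1\cup K_2)=\mathcal S(K_1)\times_{\mathcal S(K_1\cap K_2)}\mathcal S(K_2)$, and $\mathcal S(K)$ is the colimit of the values on compact neighborhoods of $K$.
- **(S2)** On a locally closed subset $S$ of a manifold, equivalences of sheaves are detected on stalks [HTT, Section 7.2].
- **(S3)** For such $S$, a sheaf on $S\times(0,1)$ that is locally constant along the intervals is the pullback of its pushforward to $S$ [HA, Section A.2]. In particular, restriction to $S\times\{1/2\}$ is an equivalence on global sections.

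A *thickening* of a contact manifold $V$ consists of a codimension $k$ submanifold $C\subseteq S^*P$, a submersion $\pi:C\to V$ with $k$-dimensional fibres, and a section $i$ of $\pi$. We require that a contact form of $S^*P$ restrict on $C$ to the pullback of a contact form of $V$.

The cone over $C$ is then coisotropic. Along $i(V)$, its characteristic distribution and the Euler field span an isotropic subbundle $I\subseteq T(T^*P)$, and $I^\perp/I$ is the contact distribution $\xi_V$. The fibre polarization of $T^*P$ gives
$$\xi_V\oplus(I\otimes\mathbb C)\cong TP\otimes\mathbb C,\tag{2.2}$$
which is a stable polarization of $V$.

**Theorem 2.3** ([She, NS]). *Let $Y\subseteq V$ be closed.*

1. *For any thickening, $\mu sh_{\pi^{-1}Y}$ is locally on $C$ a pullback along $\pi$.*
2. *The sheaf $\mu sh_Y:=i^*\mu sh_{\pi^{-1}Y}$ depends, up to equivalence compatible with supports, only on the homotopy class of the stable polarization. Every stable polarization comes from a thickening with $P=\mathbb R^N$.*

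The references work with $P=\mathbb R^N$. The general case reduces to this one by a closed embedding $P\subseteq\mathbb R^N$ and [KS, Proposition 6.6.1].

For a polarized Liouville manifold, one takes $V=(W\times\mathbb R,dt+\lambda)$. Following [NS], one defines $\mu sh_X$ on $W$ as the restriction of $\mu sh_{X\times0}$ to $W\times0$.

## 3. Microsheaves without sheafification

In this section we prove Theorem 1.4 and use it to present $\mu sh_X(W)$ as a Verdier quotient. Morphisms at a single point are described in [KS, Theorem 6.1.2], and Waschkies [Wa] treats certain subsets of a single cosphere. The use of cones of continuation maps comes from the doubling construction [Gui, NS, KL2]. The principle that displacement makes a continuation map vanish is due to Tamarkin [Ta].

### 3.1. Continuation maps

**Lemma 3.1.** *Suppose that all $H_s\ge0$ are supported in a compact set $A$. Then $SS^\infty(\operatorname{cone}c_F)\subseteq A$ for every $F$.*

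*Proof.* Let $Q=\operatorname{cone}c_F$. Take an open set $\Omega$ with $\overline\Omega\cap A=\varnothing$, and put $G=L_\Omega Q$. By Theorem 2.1(1) and (2.1), $c_G$ is invertible. By naturality, composition with $c_F$ is the map
$$\mathrm{Hom}(G,F)\xrightarrow{\ \Phi\ }\mathrm{Hom}(\Phi G,\Phi F)\xrightarrow{\ c_G^*\ }\mathrm{Hom}(G,\Phi F),$$
which is an equivalence. Hence $\mathrm{Hom}(L_\Omega Q,Q)=0$, so $Q=0$ in $\mathrm{Sh}(P;\Omega)$. ∎

Until the end of Section 3.2, fix a displaceable compact set $K$ and a contact form whose Reeb flow displaces it. We use this form to regard Hamiltonians as functions on $S^*P$, and we write $\varphi^H_s$ for the flow of $H$.

**Lemma 3.2.** *Let $F\in\mathrm{Sh}(P)$. Let $H:S^*P\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $K\cap SS^\infty(F)$. There is $\epsilon>0$ with the following property. If $\Phi$ is an endofunctor of $\mathrm{Sh}(P)$ with $SS^\infty(\Phi G)=\varphi^H_\epsilon(SS^\infty G)$ for all $G$, and $c:\mathrm{id}\to\Phi$ is any natural transformation, then $c_F=0$ in $\mathrm{Sh}(P;K)$.*

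*Proof.* The closed set $SS^\infty(F)\cap\operatorname{supp}(1-H)$ is disjoint from $K$. Choose a smooth $\beta\ge0$, equal to $1$ near $K$, whose support is compact and disjoint from this set. Put $H'=\beta(1-H)$. Then $H'\ge0$, its support misses $SS^\infty(F)$, and $H+H'=1$ near $K$.

For short times, the flow of $H+H'$ agrees on $K$ with the Reeb flow. We can therefore choose $\epsilon>0$ such that
$$\varphi_\epsilon^{H+H'}(K)\cap K=\varnothing,\qquad \varphi_s^H(SS^\infty F)\cap\operatorname{supp}H'=\varnothing\quad(0\le s\le\epsilon).$$
The isotopy $(\varphi^H_s)^{-1}\varphi_s^{H+H'}$, $0\le s\le\epsilon$, has homogeneous Hamiltonian $H'\circ\varphi^H_s$. This is non-negative and vanishes near $SS^\infty(F)$. Let $\Psi$ be its quantization and $c':\mathrm{id}\to\Psi$ its continuation map. By (2.1), $c'_F$ is invertible.

Consider $\theta=\Phi(c')\circ c:\mathrm{id}\to\Phi\Psi$. Choose an open $\Omega\supseteq K$ with $\varphi_\epsilon^{H+H'}(\overline\Omega)\cap K=\varnothing$. The map $u:L_\Omega F\to F$ is invertible in $\mathrm{Sh}(P;K)$. By naturality, $\theta_F\circ u$ factors through $\Phi\Psi L_\Omega F$, which lies in $N_K$ by Theorem 2.1(1). Thus $\theta_F=0$ in $\mathrm{Sh}(P;K)$. Since $\Phi(c'_F)$ is invertible, $c_F=0$ there too. ∎

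### 3.2. The Mayer–Vietoris property

Write $K=K_1\cup K_2$ with $K_i$ compact. Put $K_{12}=K_1\cap K_2$ and $\mathcal A=\mathrm{Sh}(P;K)$. For $j\in\{1,2,12\}$, let $\mathcal N_j\subseteq\mathcal A$ be the thick subcategory of objects whose microsupport misses $K_j$. Then $\mathcal A/\mathcal N_j=\mathrm{Sh}(P;K_j)$.

**Proposition 3.3.** *The subcategories $\mathcal N_1$ and $\mathcal N_2$ are mutually orthogonal, and direct sum is an equivalence $\mathcal N_1\times\mathcal N_2\simeq\mathcal N_{12}$.*

*Proof.* Let $F\in\mathcal N_1$ and $G\in\mathcal N_2$, and let $u:F\to G$ be a morphism in $\mathcal A$. After replacing $F$ by an isomorphic object of $\mathcal A$, we may assume that $u$ is a morphism of sheaves.

The compact set $K\cap SS^\infty(F)$ lies in $K_2$, so it misses $SS^\infty(G)$. Choose $H$ as in Lemma 3.2 with support disjoint from $SS^\infty(G)$, and let $\Phi$ quantize the flow of $\epsilon H$. We have $c_G\circ u=\Phi(u)\circ c_F$. Here $c_G$ is invertible by (2.1), and $c_F=0$ in $\mathcal A$. Hence $u=0$ in $\mathcal A$. Applying this to shifts, and exchanging the indices, proves orthogonality.

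Now let $F\in\mathcal N_{12}$. The compact sets $A_i=SS^\infty(F)\cap K_i$ satisfy $A_1\cap K_2=A_2\cap K_1=\varnothing$. Choose $H_1,H_2:S^*P\to[0,1]$ with disjoint compact supports, such that $H_i=1$ near $A_i$ and
$$\operatorname{supp}H_1\cap K_2=\operatorname{supp}H_2\cap K_1=\varnothing.$$
Take $\epsilon$ from Lemma 3.2 for $H=H_1+H_2$, and let $\Phi_i$ quantize the flow of $\epsilon H_i$. Since $\varphi_\epsilon^H=\varphi_\epsilon^{H_1}\varphi_\epsilon^{H_2}$, the composite of continuation maps
$$F\to\Phi_2F\to\Phi_1\Phi_2F$$
vanishes in $\mathcal A$. Thus $F$ is a retract of the fibre of this composite.

By Lemma 3.1, the fibres of the two arrows lie in $\mathcal N_1$ and $\mathcal N_2$, respectively. The fibre of the composite is an extension of these. By orthogonality it is a direct sum $G_1\oplus G_2$ with $G_i\in\mathcal N_i$, and the idempotent defining $F$ is diagonal.

Finally, idempotents split in the homotopy category of $\mathcal A$. Indeed, each comes from an idempotent in the homotopy category of some $\mathrm{Sh}(P;\Omega)$, which is presentable and stable. Hence $F\cong F_1\oplus F_2$ with $F_i\in\mathcal N_i$. ∎

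The next step is formal. Similar gluing arguments for triangulated categories appear in [Ro, BF].

**Proposition 3.4.** *The functor $\mathcal A\to\mathcal A/\mathcal N_1\times_{\mathcal A/\mathcal N_{12}}\mathcal A/\mathcal N_2$ is an equivalence.*

*Proof.* By [NiS, Theorem I.3.3], the fibre of $\mathrm{Hom}_{\mathcal A}(F,G)\to\mathrm{Hom}_{\mathcal A/\mathcal N_j}(F,G)$ is the filtered colimit
$$f_j=\operatorname*{colim}_{N\to G,\ N\in\mathcal N_j}\mathrm{Hom}_{\mathcal A}(F,N).$$
By Proposition 3.3, the index category for $f_{12}$ is the product of those for $f_1$ and $f_2$, and $f_1\oplus f_2\to f_{12}$ is an equivalence. This proves full faithfulness.

An object of the fibre product is given by $F_1,F_2\in\mathcal A$ and an isomorphism $\gamma:F_1\to F_2$ in $\mathcal A/\mathcal N_{12}$. Write $\gamma=b^{-1}a$, where $a:F_1\to G$ and $b:F_2\to G$ have cones in $\mathcal N_{12}$. Decompose these cones as $A_1\oplus A_2$ and $B_1\oplus B_2$, with $A_i,B_i\in\mathcal N_i$. Set
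$$F=\operatorname{fib}(G\to A_2\oplus B_1).$$
Modulo $\mathcal N_1$, both $F$ and $F_1$ map isomorphically to $\operatorname{fib}(G\to A_2)$. Modulo $\mathcal N_2$, both $F$ and $F_2$ map isomorphically to $\operatorname{fib}(G\to B_1)$. All these maps lie over $G$, so the induced gluing isomorphism is $\gamma$. ∎

*Proof of Theorem 1.4.* Every compact $K'\subseteq K$ is displaceable. By Proposition 3.4, the functor $K'\mapsto\mathrm{Sh}(P;K')$ satisfies the gluing condition of (S1). It vanishes on the empty set. It satisfies the condition on compact neighborhoods because microsupports are closed. It is therefore a $\mathcal K$-sheaf on $K$.

Its map to the $\mathcal K$-sheaf $K'\mapsto\mu sh(K')$ is an equivalence on points, since sheafification preserves stalks. By (S1) and (S2), it is an equivalence. ∎

This equivalence preserves the germ of the support along $K$. Hence it restricts to
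$$\mathrm{Sh}_X(P;K)\simeq\mu sh_X(K)\tag{3.1}$$
for every $X$ closed in a neighborhood of $K$.

**Remark 3.5.** The hypothesis on $K$ cannot be dropped. Let $K=[0,1]$ in the positive component of $S^*\mathbb R$. The map $1_{[0,\infty)}\to1_{[1,\infty)}$ vanishes in $\mu sh(K)$, since the supports are disjoint. It does not vanish in $\mathrm{Sh}(\mathbb R;K)$, since $L_{(-\delta,1+\delta)}1_{[0,\infty)}=1_{[0,1+\delta)}$ maps nontrivially to $1_{[1,\infty)}$ for every $\delta>0$.

### 3.3. Contractions

The left side of (3.1) is a category of germs, so it is not evidently presentable. We now use a contracting flow to replace germs by a fixed open set.

**Definition 3.6.** A *contraction* consists of an open set $U\subseteq S^*P$, two closed subsets $X,S$ of $U$, and a contact vector field on $U$ whose flow $g_s$ exists for all $s\ge0$. Call $A\subseteq U$ *invariant* if $g_s(A)\subseteq A$ for all $s\ge0$. We require:

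1. The Hamiltonian of the vector field vanishes on $X$, and $g_s^{-1}(X)\subseteq X$ for $s\ge0$.
2. The set $S$ is invariant, and its compact subsets are displaceable.
3. Every compact subset of $U$ lies in an invariant compact set $C\subseteq U$ with $\bigcap_{s\ge0}g_s(C)\subseteq S$.

**Theorem 3.7.** *For a contraction, microlocalization $\mathrm{Sh}_X(P;U)\to\mu sh_X(S)$ is an equivalence.*

We first prove two lemmas.

**Lemma 3.8.** *Let $\Phi$ quantize an isotopy $\varphi_s$ with Hamiltonian $H_s$ of any sign, and let $\Omega$ be open. On the sheaves $F$ such that $H_s$ vanishes on $\varphi_s(SS^\infty F)\cap\Omega$ for all $s$, there is a natural isomorphism $F\cong\Phi F$ in $\mathrm{Sh}(P;\Omega)$.*

*Proof.* By Theorem 2.2(2), $SS^\infty(\mathbf F)$ misses $\Omega*S^*\mathbb R$. So $(L_\Omega\otimes L_{S^*\mathbb R})\mathbf F=0$ by Theorem 2.1(2).

Let $\mathrm{pr}_\sharp$ be the left adjoint of pullback along $\mathrm{pr}:P\times\mathbb R\to P$. Since $N_{S^*\mathbb R}$ consists of the constant sheaves on $\mathbb R$, there is a fibre sequence
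$$(\mathrm{id}\otimes L_{S^*\mathbb R})\mathbf F\to\mathbf F\to\mathrm{pr}^*\mathrm{pr}_\sharp\mathbf F.$$
The second arrow becomes invertible after applying $L_\Omega\otimes\mathrm{id}$. Restricting to slices, we find that the natural maps $\mathbf F_0\to\mathrm{pr}_\sharp\mathbf F\leftarrow\mathbf F_1$ become invertible after applying $L_\Omega$. ∎

**Lemma 3.9.** *For a contraction, let $\Omega_1\subseteq\Omega_0$ be invariant open sets that are relatively compact in $U$. Suppose $g_r(\Omega_0)\subseteq\Omega_1$ for some $r\ge0$. Then restriction $\mathrm{Sh}_X(P;\Omega_0)\to\mathrm{Sh}_X(P;\Omega_1)$ is an equivalence.*

*Proof.* Cut off the Hamiltonian outside a neighborhood of $\overline{\Omega_0}$. This gives a compactly supported flow $\hat g_s$ that agrees with $g_s$ on $\Omega_0$ for $s\ge0$. Let $\Phi$ quantize $\varphi_s=\hat g_{-rs}$. For $z\in\Omega_0$ we have
$$z\in\varphi_s(SS^\infty F)\iff g_{rs}(z)\in SS^\infty F.\tag{3.2}$$
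Take $s=1$, and use $g_r(\Omega_0)\subseteq\Omega_1$ and $g_r^{-1}(X)\subseteq X$. It follows that $\Phi$ induces a functor $\mathrm{Sh}_X(P;\Omega_1)\to\mathrm{Sh}_X(P;\Omega_0)$. Its two composites with restriction are the endofunctors of $\mathrm{Sh}_X(P;\Omega_j)$ induced by $\Phi$, for $j=0,1$.

Suppose $SS^\infty(F)\cap\Omega_j\subseteq X$. Since $\Omega_j$ is invariant, (3.2) gives $\varphi_s(SS^\infty F)\cap\Omega_j\subseteq X$ for all $s$. The Hamiltonian vanishes on $X$, so Lemma 3.8 identifies both endofunctors with the identity. ∎

*Proof of Theorem 3.7.* Exhaust $U$ by compact sets $C_n\subseteq\operatorname{int}C_{n+1}$ as in Definition 3.6(3). Put $U_n=\operatorname{int}C_n$ and $K_n=C_n\cap S$. These sets are invariant.

First, we have
$$\mathrm{Sh}_X(P;U)\simeq\lim_n\mathrm{Sh}_X(P;U_n).\tag{3.3}$$
To see this, identify a compatible family with objects $F_n\in\mathcal T(U_n)$ satisfying $F_n=L_{U_n}F_{n+1}$, and send it to $\operatorname{colim}F_n$. Then $L_{U_m}\operatorname{colim}F_n=F_m$. Conversely, the cone of $\operatorname{colim}L_{U_n}F\to F$ lies in every $N_{U_m}$, hence in $N_U$. The support condition can be checked on each $U_n$.

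Next, set $\mathcal B_n=\operatorname{colim}_{\Omega\supseteq K_n}\mathrm{Sh}_X(P;\Omega\cap U_n)$. We claim that restriction gives
$$\mathrm{Sh}_X(P;U_n)\simeq\mathcal B_n.\tag{3.4}$$
Let $\Omega\supseteq K_n$ be open. The compact sets $g_s(C_n)$ decrease, and their intersection lies in $K_n$. So there is $r$ with $g_s(C_n)\subseteq\Omega$ for all $s\ge r$. The set
$$\Omega'=\{z\in U\mid g_s(z)\in\Omega\text{ for }0\le s\le r\}$$
is open and satisfies $K_n\subseteq\Omega'\subseteq\Omega$. Moreover, $\Omega'\cap U_n$ is invariant and contains $g_r(U_n)$. Lemma 3.9 therefore applies to a cofinal family of neighborhoods of $K_n$, which proves (3.4).

Since $K_n\subseteq K_{n+1}\cap U_{n+1}$, the restriction functors form a tower
$$\cdots\to\mathrm{Sh}_X(P;K_{n+1})\to\mathcal B_{n+1}\to\mathrm{Sh}_X(P;K_n)\to\mathcal B_n\to\cdots.$$
Combining this with (3.3), (3.4) and (3.1), we obtain
$$\mathrm{Sh}_X(P;U)\simeq\lim_n\mathcal B_n\simeq\lim_n\mathrm{Sh}_X(P;K_n)\simeq\lim_n\mu sh_X(K_n)=\mu sh_X(S).\qquad∎$$

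### 3.4. Charts for Liouville manifolds

We obtain contractions from the contact lift of the Liouville flow, which is also the geometric input in [NS].

Let $W=W'\times T^*M$ be polarized. Choose a Liouville domain $D\subseteq W'$ whose completion is $W'$, and put $B=\operatorname{int}D\times T^*M$. Let $E\to D$ be a Euclidean vector bundle with a metric connection $\nabla$ of curvature $R$. We pull it back to $B$ and define
$$U=\{(w,q,p,t)\mid w\in B,\ q,p\in E_w,\ |q|^2+|p|^2<\eta^2,\ |t|<\eta\},$$
$$\alpha=dt+\lambda+\tfrac12\big(\langle p,\nabla q\rangle-\langle q,\nabla p\rangle\big).$$
Then $d\alpha=d\lambda+\langle p,Rq\rangle+\langle\nabla p\wedge\nabla q\rangle$. For small $\eta$, the horizontal two-form $d\lambda+\langle p,Rq\rangle$ is nondegenerate on horizontal vectors. Hence $\alpha$ is a contact form with Reeb field $\partial_t$.

Let $Z_{q,p}$ be the horizontal vector field dual to $\lambda$ under this two-form. It equals the lift of $Z$ where $p=0$. In general it differs from that lift by a term of size $O(\eta^2)$ in the direction of $D$. We take $\eta$ so small that $Z_{q,p}$ points outwards along $\partial D$ whenever $|q|^2+|p|^2\le\eta^2$.

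A *chart* for $W$ is an open contact embedding $U\subseteq S^*P$ for which the thickening
$$\{p=0\}\to B\times(-\eta,\eta),\qquad (w,q,0,t)\mapsto(w,t),$$
with section $q=0$, induces the given stable polarization.

Charts exist for every $D$. Suppose first that $M$ is a point. Theorem 2.3(2) gives a contact embedding of $W'\times\mathbb R$ into $S^*\mathbb R^N$ whose normal bundle is identified with $E\otimes\mathbb C$. The contact neighborhood theorem [Ge, Theorem 2.5.15], applied near the compact set $D\times0$, then gives a chart. For general $M$, take the product of the cone over this chart with $T^*M$, inside $T^*(\mathbb R^N\times M)$.

**Proposition 3.10.** *Let $U$ be a chart and $X\subseteq W$ a closed conic subset. Put $\widetilde X=\{w\in X,\ p=0,\ t=0\}\subseteq U$. Then both functors in*
$$\mathrm{Sh}_{\widetilde X}(P;U)\longrightarrow\mu sh_X(\mathfrak c)\longleftarrow\mu sh_X(W)$$
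*are equivalences.*

*Proof.* Consider the vector field
$$v=-\big(Z_{q,p}+\tfrac12q\partial_q+\tfrac12p\partial_p+t\partial_t\big).$$
It satisfies $\alpha(v)=-t$ and $\iota_vd\alpha=dt-\alpha$. Its flow exists for $s\ge0$ and satisfies $g_s^*\alpha=e^{-s}\alpha$. Identify $B$ with $\{q=p=0,\ t=0\}$. We check that $(U,\widetilde X,S,v)$ is a contraction, both for $S=\mathfrak c$ and for $S=B$.

The Hamiltonian $-t$ vanishes on $\widetilde X$. The flow rescales $|p|$ and $t$, and on $\{p=0\}$ it moves $w$ along $-Z$. Since $X$ is conic, condition (1) holds.

Both choices of $S$ are invariant and lie in $\{t=0\}$, which is transverse to the Reeb field. This gives (2).

Every compact subset of $U$ lies in a compact set of the form
$$C=\{w\in D'\times A,\ |q|^2+|p|^2\le\eta'^2,\ |t|\le\eta'\}.$$
Here $\eta'<\eta$, the set $A$ is a disc cotangent bundle over a compact subset of $M$, and $D'$ is a slight shrinking of $D$ along whose boundary $Z_{q,p}$ still points outwards. Such a set is invariant. On $\bigcap_sg_s(C)$ the coordinates $q,p,t$ vanish, and the forward Liouville orbit of $w$ stays in $D'\times A$. So this intersection lies in $\mathfrak c$, which gives (3).

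By Theorem 3.7, $\mathrm{Sh}_{\widetilde X}(P;U)$ maps by equivalences to both $\mu sh_X(B)$ and $\mu sh_X(\mathfrak c)$. In particular, restriction $\mu sh_X(B)\to\mu sh_X(\mathfrak c)$ is an equivalence. By Theorem 2.3(2), this last assertion does not depend on the chart, and it holds for every $D$. Taking the limit over an exhaustion of $W'$ by such domains gives $\mu sh_X(W)\simeq\mu sh_X(\mathfrak c)$. ∎

## 4. The Künneth formulae

We prove Theorem 1.2 in this section. The formula for Verdier quotients follows formally from Zhang's theorem. The remaining task is to identify the category attached to a product of two charts.

### 4.1. Künneth formula for Verdier quotients

Let $Y$ be closed in an open set $\Omega\subseteq S^*P$. Inside $\mathcal T(\Omega)$, the category $\mathrm{Sh}_Y(P;\Omega)$ is the right orthogonal of $\mathcal T(\Omega\setminus Y)$. It is therefore presentable, and it is the cofibre of $\mathcal T(\Omega\setminus Y)\to\mathcal T(\Omega)$ in presentable categories.

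**Proposition 4.1.** *Let $Y_i$ be closed in the open set $\Omega_i\subseteq S^*P_i$. Exterior product gives an equivalence*
$$\mathrm{Sh}_{Y_1}(P_1;\Omega_1)\otimes\mathrm{Sh}_{Y_2}(P_2;\Omega_2)\simeq\mathrm{Sh}_{Y_1*Y_2}(P_1\times P_2;\Omega_1*\Omega_2).$$

*Proof.* Put $\Omega_i'=\Omega_i\setminus Y_i$. Tensor products preserve cofibres. So the left side is the localization of $\mathcal T(\Omega_1)\otimes\mathcal T(\Omega_2)$ onto the objects right orthogonal to both $\mathcal T(\Omega_1')\otimes\mathcal T(\Omega_2)$ and $\mathcal T(\Omega_1)\otimes\mathcal T(\Omega_2')$.

By Theorem 2.1(2), these are the objects of $\mathcal T(\Omega_1*\Omega_2)$ whose microsupport misses $\Omega_1'*\Omega_2$ and $\Omega_1*\Omega_2'$. The complement of these two sets in $\Omega_1*\Omega_2$ is $Y_1*Y_2$. Finally, an exterior product of objects of the two factors is already local, because $SS(F\boxtimes G)\subseteq SS(F)\times SS(G)$. ∎

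### 4.2. Künneth formula for microsheaves

Choose charts $U_i\subseteq S^*P_i$ for $W_i$, with the same $\eta$. On the cone over $U_i$, the tautological one-form is $\tau_i\alpha_i$ with $\tau_i>0$. Normalizing $(\tau_1,\tau_2)=(\sigma,1-\sigma)$, we get
$$U_1*U_2=U_1\times U_2\times(0,1),\qquad\alpha=\sigma\alpha_1+(1-\sigma)\alpha_2.$$
Put $Y=\widetilde X_1*\widetilde X_2$ and $S=\mathfrak c_1\times\mathfrak c_2\times(0,1)$.

**Lemma 4.2.** *Microlocalization $\mathrm{Sh}_Y(P_1\times P_2;U_1*U_2)\to\mu sh_Y(S)$ is an equivalence.*

*Proof.* Let the two flows from Proposition 3.10 act simultaneously, keeping $\sigma$ fixed. The resulting flow multiplies $\alpha$ by $e^{-s}$. Its Hamiltonian is $-\sigma t_1-(1-\sigma)t_2$, which vanishes on $Y$. The Reeb field of $\alpha$ is $\partial_{t_1}+\partial_{t_2}$, so compact subsets of $S$ are displaceable.

The other conditions of Definition 3.6 follow from those for the factors, using the compact sets $C_1\times C_2\times J$ with $J\subseteq(0,1)$ a compact interval. Now apply Theorem 3.7. ∎

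**Lemma 4.3.** *Restriction to $\sigma=1/2$ gives equivalences*
$$\mu sh_Y(S)\simeq\mu sh_Y(\mathfrak c_1\times\mathfrak c_2\times\{1/2\})\simeq\mu sh_{X_1\times X_2}(\mathfrak c_1\times\mathfrak c_2),$$
*where the last category is formed on $W_1\times W_2$ with the product polarization.*

*Proof.* Write $Z_i^a$ for the time $a$ Liouville flow on $W_i$. Let $C=\{p_1=p_2=0,\ t_1=t_2\}$, and write $t$ for the common value of $t_1$ and $t_2$. Define
$$\pi:C\to W_1\times W_2\times\mathbb R,\qquad\pi=\big(Z_1^{\log\sigma}w_1,\ Z_2^{\log(1-\sigma)}w_2,\ t\big).$$
Since $\lambda_i(Z_i)=0$, we have
$$\pi^*(dt+\lambda_1+\lambda_2)=dt+\sigma\lambda_1+(1-\sigma)\lambda_2=\alpha|_C.$$
The codimension of $C$ and the fibre dimension of the submersion $\pi$ both equal $\operatorname{rk}E_1+\operatorname{rk}E_2+1$. The slice $\{q_1=q_2=0,\ \sigma=1/2\}$ of $C$ maps diffeomorphically onto an open neighborhood of $\mathfrak c_1\times\mathfrak c_2\times0$. Over this neighborhood we therefore have a thickening. Since each $X_i$ is conic, $\pi^{-1}(X_1\times X_2\times0)=Y$.

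We compute the induced polarization. Let $e_i$ be the Euler field of $T^*P_i$, and regard $E_i$ as the bundle of $q_i$-directions. Along the slice, consider
$$I_a=E_1\oplus E_2\oplus\big\langle e_1+e_2,\ e_1-e_2-a(Z_1-Z_2)\big\rangle,\qquad0\le a\le1.$$
These bundles are isotropic because $\alpha_i(Z_i)=0$. The reduction $I_a^\perp/I_a$ is represented by the vectors in the directions $(w_1,t_1,w_2,t_2)$ on which
$$\alpha_1+\alpha_2=0,\qquad\alpha_1-\alpha_2=a(\lambda_1-\lambda_2).$$
For each $a$, projection identifies this space with $TW_1\oplus TW_2$, carrying the form $\frac12(d\lambda_1+d\lambda_2)$.

For $a=0$, formula (2.2) gives the sum of the two given polarizations. For $a=1$, the bundle $I_1$ is the one attached to our thickening, since $e_1-e_2-Z_1+Z_2$ is the extra characteristic direction. Moreover, $\pi$ acts on the slice by a Liouville flow, which is homotopic to the identity. Hence the induced polarization is homotopic to the product polarization. Theorem 2.3(2) now gives the second equivalence.

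The Liouville flows act by homeomorphisms on the cores. So $(\pi,\sigma)$ is a homeomorphism from $S$ to $(\mathfrak c_1\times\mathfrak c_2)\times(0,1)$. By Theorem 2.3(1), $\mu sh_Y|_S$ is locally constant along the intervals of this product decomposition. The first equivalence follows from (S3). ∎

*Proof of Theorem 1.2.* We have
$$\begin{aligned}
\mu sh_{X_1}(W_1)\otimes\mu sh_{X_2}(W_2)
&\simeq\mathrm{Sh}_{\widetilde X_1}(P_1;U_1)\otimes\mathrm{Sh}_{\widetilde X_2}(P_2;U_2)\\
&\simeq\mathrm{Sh}_Y(P_1\times P_2;U_1*U_2)\\
&\simeq\mu sh_{X_1\times X_2}(\mathfrak c_1\times\mathfrak c_2)\\
&\simeq\mu sh_{X_1\times X_2}(W_1\times W_2).
\end{aligned}$$
The first step is Proposition 3.10, the second is Proposition 4.1, and the third combines Lemmas 4.2 and 4.3. The last is Proposition 3.10 for the Liouville manifold $W_1\times W_2$, whose core is $\mathfrak c_1\times\mathfrak c_2$. ∎

## 5. Duality and the Fourier–Mukai property

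We now identify the dual of $\mu sh_X(W)$ and deduce the classification of functors. The argument for dualizability by retraction follows [KSZ].

### 5.1. Dualizability of microsheaves

**Proposition 5.1.** *Let $Y$ be closed in an open set $\Omega\subseteq S^*P$. Then $\mathrm{Sh}_Y(P;\Omega)$ is dualizable, and the pairing*
$$(G,F)\mapsto\Gamma_c(P;G\otimes L_\Omega F)$$
*identifies its dual with $\mathrm{Sh}_{-Y}(P;-\Omega)$.*

*Proof.* The category $\mathrm{Sh}_Y(P;\Omega)$ is the kernel of restriction to $\Omega\setminus Y$. So it is closed under limits and colimits in $\mathcal T(\Omega)$. The left adjoint of its inclusion makes it a retract of $\mathcal T(\Omega)$ in presentable $\mathcal V$-linear categories. Likewise, $L_\Omega$ makes $\mathcal T(\Omega)$ a retract of $\mathrm{Sh}(P)$. Since $\mathrm{Sh}(P)$ is dualizable, so is $\mathrm{Sh}_Y(P;\Omega)$.

By the cofibre description in Section 4.1, the dual consists of the colimit-preserving functors $\mathcal T(\Omega)\to\mathcal V$ that vanish on $\mathcal T(\Omega\setminus Y)$. By Theorem 2.1(3), functors on $\mathcal T(\Omega)$ correspond to objects $G\in\mathrm{Sh}(P;-\Omega)$. By the same statement for $\Omega\setminus Y$, the vanishing condition says that $SS^\infty(G)$ misses $-(\Omega\setminus Y)$. ∎

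*Proof of Theorem 1.3.* Let $U$ be a chart for $W$. The antipodal map changes the sign of the tautological one-form and preserves the fibre polarization. After the substitution $(p,t)\mapsto(-p,-t)$, the set $-U$ is therefore a chart for $W^-$. In this chart, the subset attached to $X$ is $-\widetilde X$. Proposition 3.10 gives
$$\mu sh_X(W)\simeq\mathrm{Sh}_{\widetilde X}(P;U),\qquad\mu sh_X(W^-)\simeq\mathrm{Sh}_{-\widetilde X}(P;-U).$$
These categories are presentable, and they are dual by Proposition 5.1.

For $X\subseteq X'$, the inclusion corresponds to $\mathrm{Sh}_{\widetilde X}(P;U)\subseteq\mathrm{Sh}_{\widetilde X'}(P;U)$. This preserves limits and colimits, so it has both adjoints. ∎

### 5.2. Classification of functors

*Proof of Theorem 1.1.* Theorems 1.2 and 1.3 give
$$\begin{aligned}
\mu sh_{X_1\times X_2}(W_1^-\times W_2)&\simeq\mu sh_{X_1}(W_1)^\vee\otimes\mu sh_{X_2}(W_2)\\
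&\simeq\mathrm{Fun}^L\big(\mu sh_{X_1}(W_1),\mu sh_{X_2}(W_2)\big).
\end{aligned}$$
To describe this equivalence, use the charts $-U_1$ and $U_2$. The proof of Theorem 1.2 represents a microsheaf on the product by an object
$$\mathcal K\in\mathrm{Sh}_{(-\widetilde X_1)*\widetilde X_2}\big(P_1\times P_2;(-U_1)*U_2\big).$$
The associated functor is obtained by applying the pairing of Proposition 5.1 in the first variable. By the projection formula and base change, it is
$$F\longmapsto\mathrm{pr}_{2!}\big(\mathcal K\otimes\mathrm{pr}_1^*L_{U_1}F\big)\in\mathrm{Sh}_{\widetilde X_2}(P_2;U_2).\qquad∎$$

*Proof of Corollary 1.5.* Let $D_i\subseteq S^*P_i$ be the Liouville hypersurfaces. The Reeb flow embeds $\operatorname{int}D_i\times(-\eta,\eta)$ as a chart with $E_i=0$, for the polarization that this embedding induces on the completion of $D_i$. In this chart $\widetilde\Lambda_i=\Lambda_i$.

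The first formula follows from Propositions 3.10 and 4.1, Lemma 4.2, and the first equivalence of Lemma 4.3. Here sections over the cores equal sections over the subsets $\Lambda_i$, and likewise on the middle slice, because the sheaves of categories vanish off their supports. The second formula follows by applying the first to $-\Lambda_1$ and $\Lambda_2$, and then using Proposition 5.1. ∎
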